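\documentclass[10pt,amsmath,amssymb,aps,pra,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\E}{\bm{\mathcal{E}}}
\newcommand{\uK}{\,\mu\mathrm{K}}

\begin{document}

\title{Millisecond long-distance transport of cold atoms near the photon-scattering limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical conveyor belts carry cold atoms over about 40\,cm in roughly 25\,ms, with reported efficiencies of about 75\%. We show theoretically how much faster this transport can be. An atom of mass $m$ that scatters $N$ photons while light of power $P$ and wave number $k$ moves it over a distance $L$ needs a time $\tau\ge[3m^2cL^2/(\eta\hbar kPN)]^{1/3}$, where $\eta$ measures the optical access. The bound holds for any beam shape, time dependence and dipole level structure, and its constant is sharp for classical motion. We then design a lattice with co-moving foci that carries a thermal cloud within a factor of four of this limit. At the wavelength and total power of an existing cesium experiment it covers 43\,cm in 1.0\,ms. For non-interacting atoms moving classically in ideal beams, we prove that more than 99\% of a $116\uK$ cloud stays in its lattice wells. The proof includes three-dimensional motion, gravity and the full anharmonicity of the lattice.
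\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators and processors based on neutral atoms often cool the atoms in one vacuum chamber and use them in another~\cite{Klostermann,Matthies,Chiu}. The transfer should be short and should lose few atoms.

Magnetic traps~\cite{Greiner} and dipole traps with a movable focus~\cite{Leonard} need on the order of a second for this task. Moving optical lattices~\cite{Schrader,Schmid} are much faster. Klostermann \emph{et al.}~\cite{Klostermann} moved cesium over 43\,cm in 25.5\,ms with about 75\% efficiency, using a 35\,W Bessel beam and a 6.5\,W Gaussian beam. Matthies \emph{et al.}~\cite{Matthies} reached up to 75\% over 37.2\,cm in less than 25\,ms with two Gaussian beams. They tested ramps as short as 14.9\,ms, but the efficiency declined above $6\,\mathrm{km/s^2}$. Bao \emph{et al.}~\cite{Bao} let one focus follow a cloud of molecules and obtained 48\% over 46\,cm in 50\,ms. They also noted that full lattice contrast requires both foci to move. Recent setups cover 38\,cm in 29\,ms~\cite{Reloaded} and 34\,cm in 350\,ms~\cite{Tao}.

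Speed limits and losses have been studied for given lattice potentials~\cite{Lam,Hickman,Fitzek,Alibabaei}. Separately, there are bounds on the optical force on a scatterer~\cite{Rahimzadegan,Liu,Zlabek}, and a recent trade-off between optical force and decoherence~\cite{Decoherence}. To our knowledge, no sharp bound on the transport time is known when the light field itself may be chosen freely.

Here we derive such a bound and give a protocol that approaches it. For the distance, wavelength and total power of Ref.~\cite{Klostermann}, the protocol is 25 times faster, and its loss is provably below 0.6\% within the model stated below. All results are analytical. An experiment would need faster focus control than the transport setups above provide, and we list the requirements in Sec.~\ref{sec:lattice}.

\section{Theoretical setup}

\paragraph*{Light field}
The atom moves along $x$ in free space. It is driven by a classical narrow-band field $\mathrm{Re}(\E e^{-ickt})$ with
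\begin{equation}
\E(\bm r,t)=\int_\Omega \bm A(\bm n,t)\,e^{ik\bm n\cdot\bm r}\,d^2n,\qquad \bm n\cdot\bm A=0 .
\label{eq:field}
\end{equation}
The set $\Omega$ contains the propagation directions that the optics can supply. The amplitudes $\bm A$ are arbitrary, subject to the power constraint
\begin{equation}
\frac{\epsilon_0c}{2}\Big(\frac{2\pi}{k}\Big)^2\int_\Omega|\bm A|^2\,d^2n\le P .
\label{eq:power}
\end{equation}
We measure the optical access by
\begin{equation}
\eta=\max_{|\bm u|=1}\frac{3}{8\pi}\int_\Omega n_x^2\,\big(1-|\bm n\cdot\bm u|^2\big)\,d^2n .
\label{eq:eta}
\end{equation}
For two cones of half-angle $\theta_0$ around $\pm x$, the maximum is at $\bm u\perp\bm e_x$ and
\begin{equation}
\eta=\frac34\int_{\cos\theta_0}^1\mu^2(1+\mu^2)\,d\mu\le\frac34\theta_0^2 .
\label{eq:cones}
\end{equation}
Illumination from all sides gives $\eta=2/5$.

\paragraph*{Force and scattering rate}
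Let $\bm D\,e^{-ickt}$ be the positive-frequency part of the atomic dipole operator. In the electric-dipole approximation, the mean force and the photon scattering rate are~\cite{Gordon,Grimm}
\begin{equation}
F=\mathrm{Re}\langle\partial_x\E^*\!\cdot\bm D\rangle,\qquad
R=\gamma\langle\bm D^\dagger\!\cdot\bm D\rangle ,
\label{eq:FR}
\end{equation}
with $\gamma=k^3/(3\pi\epsilon_0\hbar)$. The averages run over the motional and internal state. Near resonance, $\bm D$ is the lowering part of the dipole operator, and the atom may be saturated or far from a steady state. For a linear response, $\bm D=\alpha\E/2$ with polarizability $\alpha$. Spontaneous recoil does not contribute to $F$, because dipole emission is symmetric under inversion. We assume that no other force acts along $x$.

\section{Speed limit for optical transport}

\paragraph*{Force per scattered photon}
We first bound the field gradient, using the standard argument for maximal focusing~\cite{Bassett,Sondermann}. For a unit vector $\bm u$, only the part of $\bm u$ perpendicular to $\bm n$ contributes to $\bm u^*\!\cdot\bm A$. The Cauchy--Schwarz inequality applied to Eq.~\eqref{eq:field} therefore gives
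\begin{equation}
|\bm u^*\!\cdot\partial_x\E|^2\le k^2\,\frac{8\pi\eta}{3}\int_\Omega|\bm A|^2\,d^2n .
\end{equation}
We choose $\bm u$ along $\partial_x\E$ and insert Eq.~\eqref{eq:power}. At every point,
\begin{equation}
|\partial_x\E|^2\le\frac{4\eta k^4P}{3\pi\epsilon_0c}=\gamma\,\frac{4\eta\hbar kP}{c}.
\label{eq:grad}
\end{equation}
In any quantum state, Eq.~\eqref{eq:FR} implies $F^2\le\langle|\partial_x\E|^2\rangle\langle\bm D^\dagger\!\cdot\bm D\rangle$. Hence
\begin{equation}
F^2\le\frac{4\eta\hbar kP}{c}\,R .
\label{eq:force}
\end{equation}
This inequality is a close relative of the force bounds in Refs.~\cite{Liu,Decoherence}. It contains no property of the atom.

\paragraph*{Minimal transport time}
Suppose the mean momentum vanishes at $t=0$ and $t=\tau$, and the mean position advances by $L$. Then $\int_0^\tau F\,dt=0$ and
\begin{equation}
mL=\int_0^\tau\Big(\frac\tau2-t\Big)F\,dt .
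\label{eq:moment}
\end{equation}
It follows that $m^2L^2\le(\tau^3/12)\int_0^\tau F^2dt$. With Eq.~\eqref{eq:force} and the mean number of scattered photons $N=\int_0^\tau R\,dt$, we obtain our first result:
\begin{equation}
\tau\ \ge\ \tau_{\min}=\left(\frac{3m^2cL^2}{\eta\hbar kPN}\right)^{1/3}.
\label{eq:limit}
\end{equation}

Pulsed light helps little. If only the average power is limited to $P$, Eq.~\eqref{eq:force} gives $\int|F|\,dt\le2(\eta\hbar kP\tau N/c)^{1/2}$. Equation~\eqref{eq:moment} gives $mL\le(\tau/2)\int|F|\,dt$, so Eq.~\eqref{eq:limit} holds with 3 replaced by 1.

\paragraph*{Sharpness}
The constant in Eq.~\eqref{eq:limit} cannot be increased. Let $\Omega$ be a double cone and suppose $\beta=6mcL/(\eta P\tau^2)\le3/4$. In Sec.~\ref{sec:S1} we construct a moving blue-detuned standing wave that transports a classical point atom in a time $\tau$ with
\begin{equation}
\Big(\frac{\tau}{\tau_{\min}}\Big)^3\le\frac{4}{(1+\sqrt{1-\beta})^2}=1+\frac\beta2+O(\beta^2).
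\label{eq:sharp}
\end{equation}
For the parameters in this paper $\beta<10^{-6}$. That construction has no transverse confinement, so a thermal cloud requires a different design.

\section{Design of a millisecond transport}
\label{sec:lattice}

\paragraph*{Transport lattice}
We use two counter-propagating, red-detuned Gaussian beams with waist $w$ and powers $P_1+P_2=P$. Both foci and the interference pattern move together along a trajectory $X(t)$. The pattern is moved by the detuning $\Delta f=2\dot X/\lambda$, where $\lambda=2\pi/k$. Let $s=x-X$ and $\zeta=s/x_R$, with the Rayleigh length $x_R=kw^2/2$. The paraxial dipole potential is
\begin{equation}
U=-G\,[S+V\cos(\psi-\chi)],
\label{eq:U}
\end{equation}
where $\chi$ is an adjustable relative phase and
\begin{align}
S&=\frac{\alpha P}{\pi\epsilon_0cw^2}, & V&=2S\,\frac{\sqrt{P_1P_2}}{P},\nonumber\\
G&=G_0e^{-\rho}, & G_0&=(1+\zeta^2)^{-1},\nonumber\\
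\rho&=2G_0\frac{y^2+z^2}{w^2}, & \psi&=2ks-2\arctan\zeta+\zeta\rho .\nonumber
\end{align}
Across one well, $\zeta$ changes by $\pi/(kx_R)\sim10^{-4}$, which is the size of the corrections to the paraxial approximation. We therefore treat $\zeta$ as a constant label of the well. In this section the atoms are classical and do not interact, and they move in $U$ and under gravity.

\paragraph*{Control of phase and contrast}
Before and after the transport we set $P_1:P_2=3:1$ and $\chi=0$, so that $V=C\equiv\sqrt3\,S/2$. During the transport we set $P_1=P_2$ and
\begin{equation}
(\ddot X,\chi)=\begin{cases}(+a,+\pi/6), & 0<t<\tau/2,\\ (-a,-\pi/6), & \tau/2<t<\tau,\end{cases}
\end{equation}
with instantaneous switching and
\begin{equation}
a=kS/m,\qquad \tau=2\sqrt{L/a}.
\label{eq:time}
\end{equation}
At all times we then have $V\cos(\psi-\chi)=C\cos\psi+b\sin\psi$, where $b=m\ddot X/2k$ equals $0$ or $\pm S/2$.

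The phase step cancels the inertial force at the bottom of the central well. It is the lattice-shift method of Clad\'e \emph{et al.}~\cite{Clade,Fitzek}, a form of force compensation~\cite{Torrontegui}. The accompanying change of contrast at fixed total power also keeps all three trap frequencies of that well constant.

Measure $\psi$ from the center of a well, and let $K$ be the kinetic energy in the moving frame. The inertial potential is $2kbs=b(\psi-\zeta\rho)$ up to a constant, so the Hamiltonian is
\begin{align}
H&=E+bh+mgz,\qquad E=K+W,\label{eq:H}\\
W&=G_0(S+C)-G\,(S+C\cos\psi),\nonumber\\
h&=\psi-G\sin\psi-\zeta\rho .\nonumber
\end{align}
Here $W$ is the potential of the well at rest, whose barrier height is $2G_0C$. The acceleration enters only through $h$, which is of third order in the displacement for $\zeta=0$.

\paragraph*{Transport efficiency}
Our second result is proved in Sec.~\ref{sec:S2}. \emph{Assume $mgw\le0.012\,S$ and $|\zeta|\le0.1$. Then every atom with initial energy $E\le G_0S/4$ remains in its well and arrives with less than half the barrier energy. If the bound states are initially populated with weight $e^{-E/k_BT}$ and $\Theta=k_BT/S\le1/20$, the lost fraction is at most}
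\begin{equation}
\ell=1.14\,\Big(\frac{\kappa}{4\nu}\Big)^3\Big(1+\nu+\frac{\nu^2}{2}\Big)e^{-\nu},
\label{eq:loss}
\end{equation}
\emph{where $\kappa=1/(1.01\,\Theta)$ and $\nu=(\kappa-1.53)/4$.}

The efficiency thus exceeds 99.4\% for $\Theta=1/40$, 96\% for $\Theta=1/30$ and 75\% for $\Theta=1/20$. These values do not depend on $L$.

\paragraph*{Distance from the limit}
The scattering rate is $R=\gamma\alpha|U|$ and $|U|\le2S$, so $N\le2\gamma\alpha S\tau$. Cones with $\theta_0=4.8/(kw)$ contain all but $10^{-5}$ of the power of the beams. For this optical access, Eqs.~\eqref{eq:cones} and \eqref{eq:time} give
\begin{equation}
\eta\hbar kPN\le11.52\,c\,k^2S^2\tau<185\,\frac{m^2cL^2}{\tau^3}.
\end{equation}
Therefore $\tau<4\,\tau_{\min}$. No scheme covered by Eq.~\eqref{eq:limit} with the same wavelength, power, optical access and photon budget is four times faster.

\begin{table}[t]
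\caption{\textbf{Transport of $^{133}$Cs over 43\,cm}, calculated for $\lambda=1064\,$nm, $P=41.5\,$W and $\alpha=1162$ atomic units~\cite{Matthies}. Reference~\cite{Klostermann} measured about 75\% efficiency in 25.5\,ms at the same $L$, $\lambda$ and $P$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Transport time $\tau$ (ms) & 1.0 & 2.0\\
\hline
Waist $w$ ($\mu$m) & 38.5 & 77.0\\
$S/k_B$ (mK) & 4.66 & 1.16\\
$mgw/S$ & 0.0013 & 0.0104\\
Acceleration (km/s$^2$) & 1720 & 430\\
Peak detuning (GHz) & 1.62 & 0.81\\
Axial trap frequency (kHz) & 944 & 472\\
Radial trap frequency (kHz) & 6.1 & 1.5\\
Allowed cloud length (mm) & 0.87 & 3.5\\
$T$ for efficiency $>99.4\%$ ($\mu$K) & 116 & 29\\
$T$ for efficiency $>96\%$ ($\mu$K) & 155 & 38\\
Upper bound on $N$ & 0.058 & 0.029\\
Half-angle $\theta_0$ (mrad) & 21 & 11\\
Limit $\tau_{\min}$ for this $N$ (ms) & 0.25 & 0.51\\
\end{tabular}
\end{ruledtabular}
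\end{table}

\paragraph*{Application to cesium}
Table~\ref{tab} lists two operating points. The temperatures refer to the cloud in the deep transport lattice. Adiabatic compression raises $T$ in proportion to the geometric-mean trap frequency. The 99.4\% entries thus correspond to about $3.7\uK$ and $2.9\uK$ in a lattice with the frequencies of Ref.~\cite{Matthies} (110\,kHz and about 100\,Hz). As in the experiments quoted above, $\tau$ does not include the loading time. Quantum statistics of the oscillator would raise the mean axial energy at these temperatures by only 1\% and 5\%, which supports the classical treatment.

\paragraph*{Heating}
To leading order in $\Theta$, the mean energy gain obeys (Sec.~\ref{sec:S3})
\begin{equation}
\frac{\langle\Delta E\rangle}{3k_BT}\lesssim1.35\,\Theta+1.91\,\zeta^2+0.77\,\frac{\zeta^4}{\Theta}.
\label{eq:heat}
\end{equation}
For $\Theta=1/40$ this is below 6\% throughout the cloud. Unlike Eq.~\eqref{eq:loss}, it is an asymptotic estimate. Photon recoil, which Eq.~\eqref{eq:H} omits, adds a mean energy of about $N\hbar^2k^2/m<k_B\times8\,$nK.

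\paragraph*{Technical requirements}
The protocol needs a phase-coherent sweep of order 1\,GHz. The phase and power balance must switch in much less than the axial period of 1--2\,$\mu$s. The 1\,ms setting needs a clear radius of about 1\,cm at 0.5\,m from the atoms. Most demanding, both foci must travel 98 Rayleigh lengths (25 for the 2\,ms setting) and track the cloud to a small fraction of one. Acousto-optic lenses~\cite{Kaplan} and remote focusing~\cite{Botcherby} operate on these time scales, but we know of no demonstration at the required power and range.

Equation~\eqref{eq:loss} does not cover laser noise, tracking errors or collisions. Collisions matter for large samples. At $\Theta=1/40$, spreading $3\times10^6$ atoms evenly over the allowed length gives peak densities of $1.6\times10^{15}\,\mathrm{cm^{-3}}$ for 1\,ms and $1\times10^{14}\,\mathrm{cm^{-3}}$ for 2\,ms. Three-body loss must then be assessed separately, and it favors the 2\,ms setting.

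\section{Conclusion}

The time needed to move an atom with light is bounded by its mass, the distance, the wavelength, the laser power, the optical access and the number of scattered photons. The bound grows as $L^{2/3}$ and is sharp for classical motion. A lattice with two moving foci and three switching steps comes within a factor of four of it for a thermal cloud. In the ideal model it moves cesium over 43\,cm in 1\,ms with more than 99\% efficiency, compared with the measured 25.5\,ms and 75\% at equal power. Whether a thermal cloud can close the remaining factor of four, for example in a blue-detuned lattice with added transverse confinement, remains open.

\clearpage
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesection}{S\Roman{section}}

\section*{Supplemental Material}

\section{Sharpness of the speed limit}
\label{sec:S1}

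\paragraph*{Field}
Let $\Omega$ be a double cone and take
\begin{equation}
\bm A=-iA_0\,n_x(\bm e_y-n_y\bm n)\,e^{-ikn_xX(t)},
\end{equation}
with a real $A_0>0$ that saturates Eq.~\eqref{eq:power}. Since $\Omega=-\Omega$, the field is real. Its intensity is even in $y$ and $z$, so an atom on the axis feels no transverse optical force. We omit gravity in this section. On the axis, $\E=f(s)\,\bm e_y$ with $s=x-X$ and
\begin{equation}
f(s)=A_0\int_\Omega n_x(1-n_y^2)\sin(kn_xs)\,d^2n .
\end{equation}
The slope $f'(0)$ saturates Eq.~\eqref{eq:grad}, because $\bm A$ is the equality case of the Cauchy--Schwarz inequality used there.

The ratio $f(s)/f'(0)$ is an average of $\sin(k\mu s)/(k\mu)$ over $\mu=|n_x|\le1$ with a positive weight. For $0\le ks\le\pi/6$ this implies
\begin{equation}
\frac{\sin ks}{k}\le\frac{f}{f'(0)}\le s,\quad
\frac{f'}{f'(0)}\ge\cos ks,\quad
\frac{|f''|}{f'(0)}\le k^2s .
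\label{eq:fbounds}
\end{equation}
Hence $(ff')'\ge f'(0)^2(\cos^2ks-k^2s^2)>0$, and the odd function $ff'$ is increasing for $|ks|\le\pi/6$.

\paragraph*{Atom}
A weakly driven isotropic resonance with blue detuning has the polarizability
\begin{equation}
\alpha=-\frac{6\pi\epsilon_0}{k^3}\,\sin\delta\;e^{-i\delta},
\end{equation}
where the detuning sets $\delta$. Equation~\eqref{eq:FR} gives $F=-\tfrac12|\alpha|\cos\delta\,ff'$ and $R=\tfrac14\gamma|\alpha|^2f^2$. With Eqs.~\eqref{eq:grad} and \eqref{eq:fbounds},
\begin{align}
|F|&\ge\frac{\eta P}{c}\,\sin2\delta\,\sin2k|s|,\label{eq:Flow}\\
R&=\frac{\gamma F^2}{f'^2\cos^2\delta}\le\frac{cF^2}{4\eta\hbar kP\cos^2\delta\,\cos^2ks}.\label{eq:Rup}
\end{align}

\paragraph*{Trajectory}
Prescribe $x(t)=L[3(t/\tau)^2-2(t/\tau)^3]$. It starts and ends at rest and satisfies $|m\ddot x|\le6mL/\tau^2=\beta\eta P/c$. Choose $\delta\le\pi/6$ with $\sin^22\delta=\beta$. By Eq.~\eqref{eq:Flow} and monotonicity, the equation $F(s)=m\ddot x(t)$ has a unique smooth solution $s(t)$ with $|ks|\le\delta$. The choice $X(t)=x(t)-s(t)$ then makes $x(t)$ an exact trajectory.

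Since $\int F^2dt=12m^2L^2/\tau^3$, Eq.~\eqref{eq:Rup} gives
\begin{equation}
N\le\frac{3m^2cL^2}{\eta\hbar kP\tau^3\cos^4\delta}.
\end{equation}
This is Eq.~\eqref{eq:sharp}, because $2\cos^2\delta=1+\sqrt{1-\beta}$.

\section{Bound on the transport efficiency}
\label{sec:S2}

In this section energies are in units of $S$, so $C=\sqrt3/2$ and $|b|\le1/2$. We write $W=G_0(Y_1+Y_2)$ with
\begin{equation}
Y_1=C(1-\cos\psi),\quad Y_2=(1-e^{-\rho})(1+C\cos\psi).
\end{equation}

\subsection{Size of the perturbation}

For $0<\varphi\le\pi/2$ let $q=1-\cos\varphi$. Let $\mathcal D(\varphi)$ be the part of the well with $W\le G_0Cq$. It is compact, it has $|\psi|\le\varphi$, and $W=G_0Cq$ on its boundary. We claim that on $\mathcal D(\varphi)$
\begin{equation}
|bh+mgz|\le p(\varphi)\equiv\frac\varphi2-0.488\sin\varphi+0.0312\,q .
\label{eq:p}
\end{equation}
Since $p$ is increasing, it suffices to prove this on the boundary. There
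\begin{equation}
e^{-\rho}=\frac{1+C\cos\varphi}{1+C\cos\psi}.
\label{eq:level}
\end{equation}
We split $h$ as
\begin{equation}
h=h_0+(1-G_0)e^{-\rho}\sin\psi-\zeta\rho,
\end{equation}
with $h_0=\psi-e^{-\rho}\sin\psi$, and bound each contribution.

(i) Along the boundary, $h_0$ is odd in $\psi$ and
\begin{equation}
\frac{dh_0}{d\psi}=1-e^{-\rho}\,\frac{C+\cos\psi}{1+C\cos\psi}\ge0 .
\end{equation}
The inequality holds because the denominator exceeds the numerator by $(1-C)(1-\cos\psi)$. Thus $|h_0|\le\varphi-\sin\varphi$.

(ii) Since $1-G_0\le0.01$, the second term is at most $0.01\sin\varphi$ in magnitude.

(iii) Equation~\eqref{eq:level} gives $\rho\le-\ln[1-Cq/(1+C)]$. This expression is convex in $q\in[0,1]$, so $\rho\le q\ln(1+C)\le0.624\,q$. Hence $|\zeta\rho|\le0.0624\,q$.

(iv) We have $z^2\le0.505\,w^2\rho\le0.316\,w^2q$ and $q\le\sin^2\varphi$. With $mgw\le0.012$ this gives $|mgz|\le0.007\sin\varphi$.

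Adding half of (i)--(iii) to (iv) proves Eq.~\eqref{eq:p}.

\subsection{Confinement during the two stages}

The Hamiltonian~\eqref{eq:H} is conserved during each half of the transport. The energy $E$ is continuous at the switching times, because $X$ and $\dot X$ are continuous.

Suppose an atom enters a stage with $E\le G_0Cq$. Let $\varphi'\in(\varphi,\pi/2]$ satisfy
\begin{equation}
G_0C\,(q'-q)>p(\varphi)+p(\varphi'),
\label{eq:step}
\end{equation}
where $q'=1-\cos\varphi'$. The atom starts in $\mathcal D(\varphi)$, so $H\le G_0Cq+p(\varphi)$. As long as it is in $\mathcal D(\varphi')$,
\begin{equation}
W\le E\le H+p(\varphi')<G_0Cq' .
\end{equation}
It therefore never reaches the boundary of $\mathcal D(\varphi')$, and it ends the stage with $E<G_0Cq'$.

We use the following three levels.
\begin{center}
\begin{tabular}{cccc}
\hline
$\varphi$ & 0.78 & 1.03 & $\pi/2$\\
$q$ & 0.28909 & 0.48518 & 1\\
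$p$ & 0.05582 & 0.11178 & 0.32860\\
\hline
\end{tabular}
\end{center}
With $G_0C>0.857$, condition~\eqref{eq:step} holds for the acceleration stage because $0.1680>0.1677$. It holds for the deceleration stage because $0.4411>0.4404$. Finally, $0.28909\,C>1/4$. Every atom with $E\le G_0/4$ thus stays in its well and ends with $E<G_0C$.

\subsection{Thermal fraction}

It remains to bound the initial population with $\varepsilon\equiv E/G_0>1/4$. Bound states have $\varepsilon<2C$. The spatial volume element is proportional to
\begin{equation}
d\psi\,d\rho=\frac{dY_1\,dY_2}{\sqrt{Y_1(2C-Y_1)}\,(1+C-Y_1-Y_2)} .
\end{equation}
Up to a constant, this is the harmonic measure $Y_1^{-1/2}dY_1dY_2$ multiplied by
\begin{equation}
J=\Big(1-\frac{Y_1}{2C}\Big)^{-1/2}\Big(1-\frac{Y_1+Y_2}{1+C}\Big)^{-1}\ge1 .
\end{equation}
The density of states is therefore proportional to $\varepsilon^2\bar J(\varepsilon)$, where $\bar J$ is the average of $J$ over the harmonic energy shell.

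On that shell, $v=Y_1/\varepsilon$ has a density proportional to $v^{-1/2}(1-v)^{3/2}$. The first factor of $J$ is at most $(1-v)^{-1/2}$, whose mean is $32/(9\pi)<1.132$. The second factor is at most $[1-\varepsilon/(1+C)]^{-1}$. Its logarithm is convex and equals $2.634$ at $\varepsilon=2C$, so it is bounded by $e^{1.53\varepsilon}$. Hence $1\le\bar J\le1.132\,e^{1.53\varepsilon}$.

The Boltzmann weight is $e^{-G_0\varepsilon/\Theta}$ with $G_0/\Theta\ge\kappa$. The population above a fixed energy increases with temperature, so it is at most
\begin{equation}
\frac{1.132\int_{1/4}^\infty\varepsilon^2e^{-(\kappa-1.53)\varepsilon}\,d\varepsilon}{\int_0^{2C}\varepsilon^2e^{-\kappa\varepsilon}\,d\varepsilon}.
\end{equation}
For $\Theta\le1/20$ the denominator exceeds $0.999\times2/\kappa^3$. The integral in the numerator equals $2(4\nu)^{-3}(1+\nu+\nu^2/2)e^{-\nu}$. This proves Eq.~\eqref{eq:loss}. For $\Theta=1/40$, $1/30$ and $1/20$ one finds $\nu=9.52$, $7.04$ and $4.57$, and $\ell\le0.0053$, $0.039$ and $0.242$.

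\section{Mean heating}
\label{sec:S3}

This section is an expansion for $\Theta\to0$ with $\zeta^2=O(\Theta)$. The efficiency bound does not depend on it. We keep $S=1$ and neglect gravity. Conservation of $H$ in each stage gives
\begin{equation}
\Delta E=\tfrac12\,[h(0)-2h(\tau/2)+h(\tau)].
\label{eq:dE}
\end{equation}
Thermal atoms have $\psi=O(\Theta^{1/2})$ and $\rho=O(\Theta)$, so
\begin{equation}
h\simeq\frac{\psi^3}{6}+(\rho+\zeta^2)\,\psi-\zeta\rho=O(\Theta^{3/2}).
\end{equation}
Thus $\Delta E/\Theta$ is small, and the distribution remains thermal to leading order at all times.

The protocol is cyclic and preserves phase-space volume. Up to the exponentially small escaping fraction, it follows that $\langle e^{-\Delta E/\Theta}\rangle=1$~\cite{Jarzynski}. To leading order this gives $\langle\Delta E\rangle=\langle\Delta E^2\rangle/2\Theta$.

The mean of $h$ cancels in Eq.~\eqref{eq:dE}. The triangle inequality then yields $\langle\Delta E^2\rangle\lesssim4\,\mathrm{Var}\,h$, whatever the correlations between the three times.

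At this order, $\psi$ is Gaussian with variance $\sigma=\Theta/C$, and $\rho$ is independent of it and exponentially distributed with mean $r=\Theta/(1+C)$. Therefore
\begin{equation}
\mathrm{Var}\,h\simeq\tfrac{5}{12}\sigma^3+\sigma^2r+2\sigma r^2+\zeta^2(\sigma+r)^2+\zeta^4\sigma .
\end{equation}
Inserting this into $\langle\Delta E\rangle/3\Theta\lesssim2\,\mathrm{Var}\,h/3\Theta^2$ gives Eq.~\eqref{eq:heat}.

\end{document}
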